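\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\GL}{GL}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Ko}[Le]{Corollary}
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Prop}[Le]{Proposition}
\newtheorem*{TheoB}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Bem}[Le]{Remark}
\newtheorem{Bsp}[Le]{Example}
\newtheorem{Sit}[Le]{Situation}
\newtheorem*{BspB}{Example}
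\newtheorem*{DefB}{Definition}
\numberwithin{equation}{section}

\title{$F$-pure and quasi-$F$-regular wild quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we study the invariant ring of a finite linear group without pseudo-reflections in characteristic $p$. We show that it is $F$-pure if and only if a Sylow $p$-subgroup permutes a basis, and that it is then quasi-$F$-regular if and only if every element of $p$-power order has a fixed space of even codimension. Furthermore, we show that Boutot's theorem has no analogue for quasi-$F$-regularity or for quasi-$F^e$-splitting with $e \geq 2$: in characteristic $2$ an algebra retract of a quasi-$F$-regular ring need not even be quasi-$F^2$-split.
\end{abstract}

\maketitle

\section*{Introduction}
Quotient singularities have long served as a test case for the comparison of $F$-singularities with the singularities of birational geometry. The quotient of a vector space by a finite group of order prime to the characteristic $p$ is strongly $F$-regular. If $p$ divides the order of the group, the quotient is called \emph{wild}, and both $F$-regularity and $F$-purity can fail (\cite{Gla95}, \cite{Sin98}). For strong $F$-regularity the picture is complete in the absence of pseudo-reflections, since then a wild quotient is never strongly $F$-regular (\cite{Bro05}, \cite{Yas12}). For $F$-purity one has a sufficient condition. Hochster and Huneke observed that invariant rings of permutation groups are $F$-pure (\cite{HH92}; see \cite{HS24} for monomial groups), and Yasuda proved that their singularities are canonical (\cite{Yas24}). To our knowledge it has been open which other representations have an $F$-pure quotient.

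More recently, Yobuko's quasi-$F$-splittings \cite{Yob19} led Tanaka, Witaszek and Yobuko \cite{TWY24} to a weakening of strong $F$-regularity, called \emph{quasi-$F$-regularity}, in which the Frobenius of a ring is replaced by that of its Witt vectors. This notion is better adapted to small characteristics. For instance, it includes all klt surface singularities, among them some wild quotients (see \cite{KTTWYY} and the survey \cite{KTY26}). It is thus natural to ask which wild quotients are quasi-$F$-regular, and whether the new notion passes to direct summands as the old one does. In this article we characterize $F$-purity for linear quotients without pseudo-reflections, decide which of the $F$-pure ones are quasi-$F$-regular, and answer the question on direct summands in the negative.

The simplest wild action already shows what happens.

\begin{BspB}
Let $G = \mathbb{Z}/p$ act on $k[x_1, x_1', \ldots, x_m, x_m']$, $m \geq 2$, by $x_i \mapsto x_i + x_i'$ and $x_i' \mapsto x_i'$, and let $R_m$ be the invariant ring. For odd $p$ none of the $R_m$ is $F$-pure. For $p = 2$ the generator swaps $x_i$ and $x_i + x_i'$, so all of them are. In this case $R_m$ turns out to be quasi-$F$-regular precisely if $m$ is even. But setting the last two variables equal to zero exhibits $R_3$ as an algebra retract of $R_4$.
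\end{BspB}

The relevant class of representations is a standard one in modular representation theory (cf.\ \cite{Bro85}).

\begin{DefB}
A finite dimensional $kG$-module is a \emph{$p$-permutation module} if it has a basis which is permuted by a Sylow $p$-subgroup of $G$.
\end{DefB}

Our results on linear quotients are as follows; the terminology is recalled in Section \ref{SectionDef}.

\begin{TheoB}
Let $M$ be a finite dimensional vector space over an algebraically closed field of characteristic $p$, let $G \subseteq \GL(M)$ be a finite group without pseudo-reflections, and let $R = (\Sym M)^G$.
\begin{enumerate}
\item (Theorem \ref{FPureClassification}) $R$ is $F$-pure if and only if $M$ is a $p$-permutation module.
\item (Theorem \ref{QFRClassification}) If $R$ is $F$-pure, then it is quasi-$F$-regular if and only if $M^g$ has even codimension for every $g \in G$ of $p$-power order. This condition is automatic for odd $p$. If it holds and $p^w$ is the order of a Sylow $p$-subgroup, then $R$ is $(w+1)$-quasi-$F$-regular.
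\end{enumerate}
\end{TheoB}

The first part is proved in Section \ref{SectionFPurity}. The idea is to compare a high Frobenius power $x^q$ of a linear form with a power of its norm. The difference vanishes to high order along the fixed locus, and this forces it to be a transfer from proper subgroups. An equivariant Frobenius splitting carries this information back to degree one. For the second part we show in Section \ref{SectionTorsion} that quasi-$F$-regularity of a quotient singularity, linear or not, is a condition on the $p$-power torsion in the top local cohomology of the Witt vectors. In Section \ref{SectionPermutation} we control this torsion by a residue. A permutation multiplies the residue by its sign. In characteristic $2$ the sign is invisible in the ring, but it is visible in the Witt vectors.

Direct summands inherit rational singularities in characteristic zero by Boutot's theorem \cite{Bou87}, and they inherit singularities of klt type by a theorem of Zhuang \cite{Zhu24}. In characteristic $p$ the same holds, directly from the definitions, for strong $F$-regularity, $F$-purity and quasi-$F$-splitting. The last of these is the weakest member of the chain
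\[
\text{quasi-$F$-regular} \Rightarrow \cdots \Rightarrow \text{quasi-$F^3$-split} \Rightarrow \text{quasi-$F^2$-split} \Rightarrow \text{quasi-$F$-split}.
\]
In Section \ref{SectionSummands} we show by a single example that no other member descends.

\begin{TheoB}[Theorem \ref{NoDescent}]
Over any algebraically closed field of characteristic $2$ there are finitely generated normal domains $R \subseteq R'$ with trivial canonical divisors such that $R$ is an algebra retract of $R'$, the ring $R'$ is quasi-$F$-regular, and $R$ is not quasi-$F^2$-split.
\end{TheoB}

Two questions are not settled here. We do not know whether a linear quotient without pseudo-reflections can be quasi-$F$-regular without being $F$-pure, nor whether descent to direct summands can fail for odd $p$ (cf.\ Remark \ref{OddRemark}).

\subsection*{Conventions}
Throughout, $k$ is an algebraically closed field of characteristic $p > 0$. Domains are of finite type over $k$ unless they are explicitly localized, and groups act by $k$-algebra automorphisms. A pseudo-reflection is a linear automorphism whose fixed space is a hyperplane; this includes transvections. For Witt vectors, $F$ and $V$ denote Frobenius and Verschiebung and $[a]$ is the Teichm\"uller lift.

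\section{Definitions and basic properties}
\label{SectionDef}
In this section we recall the notions of singularities that we use, in the form best suited to computations, and describe the local cohomology of a quotient.

A \emph{Frobenius splitting} of a domain $R$ is an additive map $\varphi \colon R \to R$ with $\varphi(a^p b) = a \varphi(b)$ and $\varphi(1) = 1$. As $R$ is $F$-finite, it is $F$-pure if and only if such a map exists.

Let $R$ be a normal domain of dimension $d$ with canonical divisor $K = K_R$. For a $\mathbb{Q}$-divisor $D$ put $R(D) = \{a \in \Frac R \mid \Div a + D \geq 0\} \cup \{0\}$ and
\[
W_nR(D) = \{(a_0, \ldots, a_{n-1}) \in W_n(\Frac R) \mid a_i \in R(p^i D) \text{ for all } i\}.
\]
This is a finite $W_nR$-module, and $F$ maps it to $W_nR(pD)$. For $0 \leq v \leq n$ there is an exact sequence
\begin{equation}
\label{VSequence}
0 \to W_{n-v}R(p^v D) \xrightarrow{V^v} W_nR(D) \to W_vR(D) \to 0,
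\end{equation}
and $[a]V^v(x) = V^v([a^{p^v}]x)$. Multiplication by $p^v$ on $W_nR(D)$ is restriction to length $n-v$ followed by $V^vF^v$. For $0 \neq c \in \Frac R$, multiplication by $[c]$ is an isomorphism
\begin{equation}
\label{Twist}
W_nR(D + \Div c) \to W_nR(D).
\end{equation}

Given a maximal ideal $\m$ we write $H_n(D) = H^d_\m(W_nR(D))$ and denote by $\rho \colon H_n(D) \to H_1(D)$ the map induced by restriction. Since $H^d_\m$ is right exact, $\rho$ is surjective and its kernel is the image of $V$. The module $H_1(K)$ is an injective hull of $R/\m$. In particular, each of its non-zero submodules contains the one-dimensional socle.

\begin{Def}
\label{DefQuasi}
Let $R$ be a normal domain and let $n, e \geq 1$.
\begin{enumerate}[(a)]
\item $R$ is \emph{$n$-quasi-$F^e$-split} if, for every maximal ideal, $\rho$ vanishes on the kernel of $F^e \colon H_n(K) \to H_n(p^eK)$.
\item $R$ is \emph{$n$-quasi-$F$-regular} if for every effective divisor $E$ there is a rational number $\eps > 0$ such that, for every maximal ideal and all $e \geq 1$, the map $\rho$ vanishes on the kernel of $F^e \colon H_n(K) \to H_n(p^e(K + \eps E))$.
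\end{enumerate}
We omit $n$ if the condition holds for some $n$.
\end{Def}

\begin{Bem}
These are the notions of \cite{TWY24} in their locally dual form. There one forms the pushout $Q$ of $R(D) \leftarrow W_nR(D) \to F^e_\ast W_nR(p^eD)$, for $D = K$ or $D = K + \eps E$, and the dual condition is that $H^d_\m(R(D)) \to H^d_\m(Q)$ be injective. By right exactness this says that $\rho$ vanishes on the kernel of $F^e$. In (b) one may shrink $\eps$ so that $W_nR(K + \eps E) = W_nR(K)$. By \eqref{Twist} nothing depends on the choice of $K$.
\end{Bem}

Let a finite group $G$ act faithfully on a normal domain $B$, put $R = B^G$ and let $\pi \colon \Spec B \to \Spec R$ be the quotient map. Then $W_nR(D) = W_nB(\pi^\ast D)^G$. The transfer $\Tr = \sum_{g \in G} g$ maps $W_nB(\pi^\ast D)$ to $W_nR(D)$. It commutes with $F$ and with restriction, and on $W_nR(D)$ it is multiplication by $|G|$. We denote coinvariants by a subscript $G$.

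\begin{Le}
\label{Coinvariants}
If $\pi$ is \'etale in codimension one, then for every maximal ideal $\m$ of $R$ the transfer induces an isomorphism $H^d_\m(W_nB(\pi^\ast D))_G \to H_n(D)$.
\end{Le}
\begin{proof}
Localize at a prime of $R$ of height at most one. Then $B$ contains an element of trace $1$, so the Tate cohomology of $G$ with values in $B(p^i \pi^\ast D)$ vanishes. By \eqref{VSequence} the same holds for $W_nB(\pi^\ast D)$. Hence the kernel and cokernel of $\Tr \colon W_nB(\pi^\ast D)_G \to W_nR(D)$ are supported in codimension at least two, and this map induces an isomorphism on $H^d_\m$. Finally, $H^d_\m$ commutes with coinvariants since it is right exact.
\end{proof}

\section{$F$-purity of linear quotients}
\label{SectionFPurity}
The goal of this section is to show that an equivariant Frobenius splitting of a polynomial ring forces a $p$-group to permute a basis.

Let $P$ be a finite $p$-group. For a subgroup $Q$ we write $\Tr_Q^P = \sum_{g \in P/Q} g$ for the relative transfer from $Q$-invariants to $P$-invariants. For $kP$-modules $M, N$ put
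\[
\mathcal{T}(M,N) = \sum_{Q \subsetneq P} \Tr_Q^P \Hom_Q(M,N) \subseteq \Hom_P(M,N).
\]
These subspaces are stable under composition with $P$-linear maps on either side.

Fix a finite dimensional $kP$-module $M$ and let $S = \Sym M$. Let $M' = \sum_{g \in P} (g-1)M$ and $J = M'S$. The closed points of $\Spec S/J$ are the fixed points of $P$. The proof of the next lemma starts from the well-known description of the zero set of the relative transfer ideal (\cite{Fle99}; see \cite{Sym22} for related uses).

\begin{Le}
\label{ArtinRees}
There is an integer $\ell$ such that every $P$-linear map $M \to S$ with image in $J^\ell$ belongs to $\mathcal{T}(M,S)$.
\end{Le}
\begin{proof}
Consider the ideal $I = \sum_{Q \subsetneq P} \Tr_Q^P(S^Q)$ of $S^P$. Let $z$ be a closed point of $\Spec S$ with stabilizer $Q \neq P$. Choose $s \in S$ with value $1$ at $z$ and value $0$ at the other points of its orbit. Replacing $s$ by $\prod_{g \in Q} gs$ we may assume that $s \in S^Q$. Then $\Tr_Q^P(s)$ has value $1$ at $z$. Thus every zero of $IS$ is a fixed point, and $J^r \subseteq IS$ for some $r$.

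Now $\Hom_P(M,S)$ is a submodule of the finite $S^P$-module $\Hom_k(M,S)$. By the Artin--Rees lemma there is $t$ such that
\[
\Hom_P(M,S) \cap \Hom_k(M, I^t S) \subseteq I \cdot \Hom_P(M,S).
\]
The right-hand side lies in $\mathcal{T}(M,S)$, because $\Tr_Q^P(s) f = \Tr_Q^P(sf)$ for $P$-linear $f$. Take $\ell = rt$.
\end{proof}

\begin{Le}
\label{IdentityDecomposition}
Assume that $M$ is defined over a finite field and that $S$ has a Frobenius splitting $\varphi$ commuting with $P$. Then $\id_M = \alpha + \beta$, where $\alpha \in \mathcal{T}(M,M)$ and $\beta$ is a $P$-linear map that factors through a module with trivial action.
\end{Le}
\begin{proof}
Choose a basis $x_1, \ldots, x_d$ of $M$ such that $x_{c+1}, \ldots, x_d$ span $M'$ and such that $P$ acts by matrices over a finite field $\mathbb{F}_{q_0}$. Let $q = p^e$ be a power of $q_0$ with $q \geq \ell |P|$, where $\ell \geq 1$ is as in Lemma \ref{ArtinRees}. Define $k$-linear maps $f, \psi \colon M \to S$ by
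\[
f(x_i) = x_i^q, \qquad
\psi(x_i) = \begin{cases} \bigl(\prod_{g \in P} g x_i\bigr)^{q/|P|} & \text{if } i \leq c,\\ 0 & \text{if } i > c. \end{cases}
\]
The map $f$ is $P$-linear since the matrix entries are fixed by the $q$th power map. The map $\psi$ factors through the trivial module $M/M'$ and takes values in $S^P$, so it is $P$-linear as well. We have $\prod_g g x_i \equiv x_i^{|P|} \bmod J$ for all $i$, and $x_i \in J$ for $i > c$. As $q/|P|$ is a power of $p$, the image of $f - \psi$ lies in $J^{q/|P|}$. Hence $f - \psi \in \mathcal{T}(M,S)$.

Let $\sigma \colon S \to M$ be the composite of $\varphi^e$, the projection of $S$ to its part of degree one, and the map $\sum a_i x_i \mapsto \sum a_i^q x_i$. All three maps commute with $P$, and their composite is $k$-linear. Since $\varphi^e(x_i^q) = x_i$ we have $\sigma f = \id_M$. Take $\alpha = \sigma(f - \psi)$ and $\beta = \sigma \psi$.
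\end{proof}

\begin{Prop}
\label{EquivariantSplitting}
The ring $S = \Sym M$ has a Frobenius splitting commuting with $P$ if and only if $P$ permutes a basis of $M$.
\end{Prop}
\begin{proof}
If $P$ permutes the basis $x_1, \ldots, x_d$, then it commutes with the splitting that sends a monomial to its $p$th root if there is one and to $0$ otherwise.

For the converse assume first that $k = \overline{\mathbb{F}}_p$. We use induction on $|P|$, so that $M$ is a permutation module for every proper subgroup. Let $N$ be an indecomposable summand of $M$. By Lemma \ref{IdentityDecomposition}, $\id_N$ is a sum of endomorphisms $\Tr_Q^P(\alpha_Q)$ with $Q \subsetneq P$ and of one endomorphism that factors through a trivial module. The endomorphism ring of $N$ is local, so one of these terms is invertible. If it is the last one, then $N$ is trivial. Otherwise $\id_N$ is a transfer from some $Q \subsetneq P$. By Higman's criterion $N$ is then a summand of $\operatorname{Ind}_Q^P N$, hence of the permutation module $\operatorname{Ind}_Q^P M$. Transitive permutation modules of a $p$-group have a one-dimensional socle and so are indecomposable. By the Krull--Schmidt theorem $N$ is one of them.

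Now let $k$ be arbitrary and fix a basis $x_1, \ldots, x_d$. The form $dx = dx_1 \wedge \cdots \wedge dx_d$ is $P$-invariant, so the Cartier operator on $S\,dx$ gives a $P$-equivariant generator $\kappa$ of the free $F_\ast S$-module $\Hom_S(F_\ast S, S)$. An equivariant splitting is therefore the same as a polynomial $u \in S^P$ with $\kappa(u) = 1$. This equation says that $(x_1 \cdots x_d)^{p-1}$ has coefficient $1$ in $u$ and that no other monomial with all exponents congruent to $-1$ modulo $p$ occurs. Let $\Lambda \subseteq k$ be the subring generated by the coefficients of $u$ and the matrix entries of $P$. By the first case, every geometric closed fiber of the resulting representation over $\Lambda$ is a permutation module. There are finitely many permutation modules of dimension $d$. For each of them, the set of points of $\Spec \Lambda$ whose geometric fiber is isomorphic to it is constructible by Chevalley's theorem. The union of these sets contains all closed points of the Jacobson scheme $\Spec \Lambda$, and therefore also the generic point.
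\end{proof}

\begin{Theo}
\label{FPureClassification}
Let $G \subseteq \GL(M)$ be a finite group without pseudo-reflections. Then $(\Sym M)^G$ is $F$-pure if and only if $M$ is a $p$-permutation module.
\end{Theo}
\begin{proof}
Put $S = \Sym M$ and $R = S^G$, and let $P$ be a Sylow $p$-subgroup. If $P$ permutes a basis, then $S^P$ is $F$-pure by Proposition \ref{EquivariantSplitting}. So is $R$, which is a direct summand of $S^P$ via $[G:P]^{-1}\Tr_P^G$.

Conversely, let $\varphi$ be a Frobenius splitting of $R$. It extends to $S$ by a standard argument (cf.\ \cite{ST14}). The action of $G$ is free outside a closed set of codimension at least two. On the free locus $R \to S$ is \'etale, so there $F_\ast R \otimes_R S \to F_\ast S$ is an isomorphism and $\varphi \otimes \id$ is a $G$-equivariant splitting. It extends to all of $\Spec S$ because $\Hom_S(F_\ast S, S)$ is a free $S$-module. Now apply Proposition \ref{EquivariantSplitting} to $P$.
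\end{proof}

\begin{Ko}
\label{VectorInvariants}
Let $G \subseteq \GL(M)$ be any finite group and $m \geq 2$. The ring of vector invariants $\Sym(M^{\oplus m})^G$ is $F$-pure if and only if $M$ is a $p$-permutation module.
\end{Ko}
\begin{proof}
No element acts on $M^{\oplus m}$ as a pseudo-reflection. As we saw above, summands of permutation modules of a $p$-group are permutation modules.
\end{proof}

\begin{Bsp}
\begin{enumerate}[(a)]
\item A representation of $\mathbb{Z}/p$ without pseudo-reflections has an $F$-pure invariant ring if and only if all Jordan blocks have size $1$ or $p$.
\item The hypothesis on pseudo-reflections cannot be dropped from Theorem \ref{FPureClassification}. For $G = \GL_n(\mathbb{F}_q)$ acting on $M = k^n$, $n \geq 2$, the invariants form a polynomial ring by Dickson's theorem. A Sylow $p$-subgroup has a one-dimensional fixed space and contains a central transvection. If it permutes a basis, it is thus a transitive group with a central transposition, and $n = q = 2$. In all other cases Corollary \ref{VectorInvariants} shows that the invariant ring of two vectors is not $F$-pure.
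\end{enumerate}
\end{Bsp}

\section{Quasi-$F$-regularity and torsion}
\label{SectionTorsion}
In this section we replace the divisors $E$ and the iterates of Frobenius in Definition \ref{DefQuasi} by a single condition on torsion.

\begin{Def}
A normal domain $R$ \emph{satisfies $T(v,n)$} if, for every maximal ideal, $\rho(\xi) = 0$ for all $\xi \in H_n(K)$ with $p^v \xi = 0$.
\end{Def}

For example, $k$ satisfies $T(v, v+1)$, since in this case $H_n(K) = W_n(k)$.

\begin{Le}
\label{TorsionNecessary}
If $K$ is $\mathbb{Q}$-Cartier and $R$ is $n$-quasi-$F$-regular, then $R$ satisfies $T(v, n+v)$ for all $v \geq 0$.
\end{Le}
\begin{proof}
Fix a maximal ideal $\m$. The modules $R(p^iK)_\m$, $i \geq 0$, fall into finitely many isomorphism classes. By local duality there is thus $0 \neq c \in R$ annihilating all the $H^{d-1}_\m(R(p^iK))$. By \eqref{VSequence} and induction, $[c^v]$ annihilates $H^{d-1}_\m(W_vR(p^eK))$ for all $e$. Put $b = c^{vp^v}$. Using \eqref{VSequence} once more we see that $[b]$ annihilates the kernel of
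\[
V^v \colon H_n(p^{e+v}K) \to H_{n+v}(p^eK) \quad \text{for all } e \geq 0.
\]

Let $\xi \in H_{n+v}(K)$ be killed by $p^v$ and let $\bar\xi$ be its image in $H_n(K)$. Then $V^v F^{e+v} \bar\xi = p^v F^e \xi = 0$, and so $[b] F^{e+v} \bar\xi = 0$. By \eqref{Twist} this means that $F^{e+v}\bar\xi$ vanishes in $H_n(p^{e+v}K + E)$, where $E = \Div b$. Choose $\eps$ for $E$ as in Definition \ref{DefQuasi}, and choose $e \geq 1$ with $p^{e+v} \eps \geq 1$. Then $F^{e+v}\bar\xi$ vanishes in $H_n(p^{e+v}(K + \eps E))$, whence $\rho(\xi) = \rho(\bar\xi) = 0$.
\end{proof}

The converse holds for quotients. We allow a purely inseparable step, which will be needed in Section \ref{SectionSummands}.

\begin{Le}
\label{TorsionSufficient}
Let a finite group $G$, with Sylow $p$-subgroups of order $p^w$, act faithfully on a normal domain $B$. Assume that there is a finite extension $B \subseteq B'$ with $B'$ a regular domain and $(B')^{p^a} \subseteq B$. If $R = B^G$ satisfies $T(a+w, n)$, then $R$ is $n$-quasi-$F$-regular.
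\end{Le}
\begin{proof}
Let $E$ be an effective divisor on $\Spec R$, and let $E'$ and $L$ be the pullbacks of $E$ and $K$ to $\Spec B'$. As $B'$ is strongly $F$-regular, $B' \to F^{e_0}_\ast B'(E')$ splits for some $e_0$. It follows that $B' \to F^e_\ast B'(p^{e - e_0}E')$ splits for all $e$. Indeed, for $e \leq e_0$ this map is a first factor of the given one, and for $e \geq e_0$ one composes with the split Frobenius of the invertible module $B'(E')$.

Put $\eps = p^{-e_0-n}$. For $0 \leq i < n$ and all $e$ the map
\[
F^e \colon B'(p^iL) \to B'(p^{e+i}(L + \eps E'))
\]
is then split injective. All these modules are invertible, so they have no local cohomology below degree $d$, and the sequences \eqref{VSequence} for $B'$ stay exact after applying $H^d_\m$. By induction on the length,
\[
F^e \colon H^d_\m(W_nB'(L)) \to H^d_\m\bigl(W_nB'(p^e(L + \eps E'))\bigr)
\]
is injective for every maximal ideal $\m$ of $R$ and all $e$.

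Now let $\xi$ be in the kernel of $F^e \colon H_n(K) \to H_n(p^e(K + \eps E))$. By the above, $\xi$ maps to zero in $H^d_\m(W_nB'(L))$. Since $F^a$ maps $W_nB'(L)$ into $W_nB(p^a \pi^\ast K)$, the class $F^a \xi$ maps to zero in $H^d_\m(W_nB(p^a \pi^\ast K))$. Applying the transfer gives $|G| F^a \xi = 0$, and therefore $p^{a+w}\xi = 0$. By assumption $\rho(\xi) = 0$.
\end{proof}

\begin{Ko}
Let a finite group $G$, with Sylow $p$-subgroups of order $p^w$, act faithfully on a regular domain $B$. Then $B^G$ is quasi-$F$-regular if and only if it satisfies $T(w,n)$ for some $n$.
\end{Ko}
\begin{proof}
The ring $B^G$ is $\mathbb{Q}$-factorial, so both lemmata apply.
\end{proof}

\section{Permutation actions and residues}
\label{SectionPermutation}
We now test the condition $T(v,n)$ for permutation actions. The tool is a residue on the Witt vectors of a polynomial ring. It comes from the following standard decomposition (cf.\ \cite{LZ04}), whose short proof we include.

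\begin{Le}
\label{WittDecomposition}
Let $C$ be an $\mathbb{F}_p$-algebra. Every element of $W_n(C[y_1^{\pm 1}, \ldots, y_d^{\pm 1}])$ is uniquely a finite sum
\[
\sum_{u=0}^{n-1} \sum_{\mu} V^u\bigl(b_{u,\mu} [y^\mu]\bigr), \qquad b_{u,\mu} \in W_{n-u}(C),
\]
where $\mu$ runs over $\mathbb{Z}^d$ if $u = 0$ and over $\mathbb{Z}^d \setminus p\mathbb{Z}^d$ if $u > 0$. The same holds if some of the $y_i$ are not inverted and the corresponding $\mu_i$ are non-negative.
\end{Le}
\begin{proof}
The sum is additive in the $b_{u,\mu}$. Filter the target by the images of $V^i$, and $W_{n-u}(C)$ by the images of $V^{\max(i-u,0)}$. On the $i$th graded pieces, the copy of $C$ indexed by $(u,\mu)$ with $u \leq i$ is mapped by $c \mapsto c\, y^{p^{i-u}\mu}$. Each exponent arises from exactly one such pair, so this map is bijective.
\end{proof}

\begin{Sit}
\label{PermSituation}
Let $A$ be a normal domain of dimension $r$ with $K_A = 0$; the case $A = k$ is allowed. Let $G$ be a $p$-group of permutations of the variables of $B = A[x_1, \ldots, x_d]$ which contains no transposition, and put $R = B^G$. Then $R \subseteq B$ is \'etale in codimension one. The sign of each $g \in G$ equals $1$ in $k$, so $\omega_B$ has an invariant generator and we may take $K_R = 0$.

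Fix a maximal ideal $\m$ of $R$ and put $\q = \m \cap A$. We abbreviate
\[
H_n^A = H^r_\q(W_nA), \qquad H_n^B = H^{r+d}_\m(W_nB), \qquad H_n^R = H^{r+d}_\m(W_nR).
\]
The maximal ideals of $B$ over $\m$ are $(\q, x_1 - a_1, \ldots, x_d - a_d)$, where $a$ runs through a $G$-orbit in $k^d$, and $H^B_n$ has one direct summand for each $a$. Given $a$ we put $y_i = x_i - a_i$ and $y = y_1 \cdots y_d$. We localize $A$ at $\q$, choose parameters $t_1, \ldots, t_r$, and compute this summand from the \v{C}ech complex of $[t_1], \ldots, [t_r], [y_1], \ldots, [y_d]$. In particular, $\theta \in H^A_n$ and $j \geq 1$ give a class $\theta [y]^{-j} \in H^B_n$, and $F(\theta[y]^{-j}) = F(\theta)[y]^{-pj}$.
\end{Sit}

\begin{Le}
\label{Residue}
In Situation \ref{PermSituation} the following hold.
\begin{enumerate}[(a)]
\item If $a = 0$, then $g(\theta[y]^{-j}) = \sgn(g)\, \theta [y]^{-j}$ for all $g \in G$.
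\item There are additive maps $\lambda \colon H^B_n \to H^A_n$, compatible with restriction, such that $\lambda(\theta[y]^{-1}) = \theta$ and $\lambda(g\xi) = \sgn(g) \lambda(\xi)$.
\item For $n = 1$ the map $\lambda$ factors through the transfer, and the induced map $H^R_1 \to H^A_1$ is injective on the socle. If $\eta$ spans the socle of $H^A_1$, then $\Tr(\eta y^{-1})$ spans the socle of $H^R_1$.
\end{enumerate}
\end{Le}
\begin{proof}
An element $g$ carries the coordinates $y_i$ at one point of the orbit to a permutation of those at another. Reordering them multiplies the top term of the \v{C}ech complex by $\sgn(g)$. This gives (a).

For (b) apply Lemma \ref{WittDecomposition} with $C = A_\q[(t_1 \cdots t_r)^{-1}]$ and send a Witt vector to its coefficient $b_{0,(-1,\ldots,-1)}$. This coefficient vanishes on the terms of the \v{C}ech complex in which some $y_i$ is not inverted. It is functorial in $C$, so it maps the terms in which some $t_j$ is not inverted to the corresponding terms for $A$. We obtain a map from each summand of $H^B_n$ to $H^A_n$, and we let $\lambda$ be their sum. The coefficient is unchanged when the $y_i$ are permuted, so only the sign from the \v{C}ech complex remains.

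For $n = 1$ the map $\lambda$ is $k$-linear and $G$-invariant, so it factors through $H^R_1$ by Lemma \ref{Coinvariants}. The class $\Tr(\eta y^{-1})$ is killed by $\m$ and is mapped to $\eta \neq 0$. Since the socle of $H^R_1$ is one-dimensional, (c) follows.
\end{proof}

\begin{Prop}
\label{EvenTorsion}
In Situation \ref{PermSituation} assume that $G$ consists of even permutations. If $A$ satisfies $T(v,n)$, then so does $R$.
\end{Prop}
\begin{proof}
By Lemmata \ref{Coinvariants} and \ref{Residue} (b), $\lambda$ induces a map $H^R_n \to H^A_n$ which commutes with $\rho$. The elements of $H^R_n$ killed by $p^v$ form a $W_nR$-submodule. If its image under $\rho$ were non-zero, there would be $\xi$ with $p^v \xi = 0$ such that $\rho(\xi)$ spans the socle of $H^R_1$. Then $p^v\lambda(\xi) = 0$, while $\rho \lambda(\xi) = \lambda \rho(\xi) \neq 0$ by Lemma \ref{Residue} (c). This contradicts the assumption on $A$.
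\end{proof}

\begin{Theo}
\label{QFRClassification}
Let $G \subseteq \GL(M)$ be a finite group without pseudo-reflections whose Sylow $p$-subgroups have order $p^w$. Assume that $R = (\Sym M)^G$ is $F$-pure. Then the following are equivalent.
\begin{enumerate}[(a)]
\item $R$ is $(w+1)$-quasi-$F$-regular.
\item $R$ is quasi-$F$-regular.
\item For every $g \in G$ of $p$-power order, $M^g$ has even codimension in $M$.
\end{enumerate}
They always hold if $p$ is odd.
\end{Theo}
\begin{proof}
Put $S = \Sym M$ and let $P$ be a Sylow $p$-subgroup. By Theorem \ref{FPureClassification}, $P$ permutes a basis $x_1, \ldots, x_d$ of $M$. The fixed space of a permutation has codimension $d$ minus the number of cycles, and every element of $p$-power order is conjugate to an element of $P$. Hence (c) says that $P$ consists of even permutations, which is automatic for odd $p$. Clearly (a) implies (b).

Assume (c). By Proposition \ref{EvenTorsion} with $A = k$, the ring $S^P$ satisfies $T(w,w+1)$. The extension $R \subseteq S^P$ is \'etale in codimension one, so $K$ pulls back to a canonical divisor $K'$ of $S^P$. The inclusion $R(K) \subseteq S^P(K')$ is split by $[G:P]^{-1} \Tr_P^G$ and hence is injective on local cohomology. Therefore $R$ satisfies $T(w,w+1)$ as well. Lemma \ref{TorsionSufficient} with $B = B' = S$ gives (a).

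Finally, assume that (c) fails. Then $p = 2$ and some $g \in P$ is an odd permutation. Let $K$ be the divisor of a rational top form on $\Spec R$ and write its pullback as $h\, dx$ with $h \in \Frac S$. Then $\pi^\ast K = \Div h$ and $W_nS(\pi^\ast K) = [h]^{-1} W_nS$. As $g$ fixes $dx$, it fixes $h$. Let $\m$ be the irrelevant ideal of $R$ and consider the \v{C}ech class
\[
\zeta = [h]^{-1} [x_1 \cdots x_d]^{-1} \in H^d_\m(W_nS(\pi^\ast K)).
\]
As in Lemma \ref{Residue} (a) we have $g \zeta = -\zeta$, so that $2 \Tr(\zeta) = 0$. Under the $G$-equivariant isomorphism $S(\pi^\ast K) \to \omega_S$, $s \mapsto sh\,dx$, the class $\rho(\zeta)$ corresponds to $dx/(x_1 \cdots x_d)$. This class spans the part of degree zero of $H^d_\m(\omega_S)$. The group $\GL(M)$ acts on this line by a character which is trivial on scalars, hence trivially. So $\rho(\zeta)$ is non-zero in the coinvariants, and $\rho(\Tr \zeta) \neq 0$ by Lemma \ref{Coinvariants}. Thus $T(1,n)$ fails for every $n$. Since $R$ is $\mathbb{Q}$-factorial, Lemma \ref{TorsionNecessary} shows that (b) fails.
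\end{proof}

\begin{Bsp}
\label{SymmetricPowers}
\begin{enumerate}[(a)]
\item Let $m, r \geq 2$. The $r$th symmetric power of $\mathbb{A}^m$ is always $F$-pure. It is quasi-$F$-regular if and only if $p$ is odd or $m$ is even. For $p = r = 2$ its coordinate ring is the ring $R_m$ of the introduction. In particular, the $2$-quasi-$F$-regular ring $R_4$ has an algebra retract $R_3$ which is not quasi-$F$-regular.
\item In characteristic $2$, the invariant ring of $\mathbb{Z}/4$ permuting four variables cyclically is $F$-pure but not quasi-$F$-regular.
\end{enumerate}
\end{Bsp}

\section{Direct summands}
\label{SectionSummands}
Example \ref{SymmetricPowers} already shows that quasi-$F$-regularity does not pass to direct summands. However, the rings there are $F$-pure and hence quasi-$F^e$-split for all $e$. To destroy this property as well we use a coefficient ring which is not $F$-pure. The point is that a lift of a class killed by $F$ becomes divisible by $p$ after applying $F^2$. Throughout this section $p = 2$ and
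\[
A = k[s,t,z]/(z^2 + s^2t + st^2).
\]
This is the rational double point $D_4^0$. It is a normal domain with $K_A = 0$, singular only at the origin. The first step of the next proof is the known fact that $A$ is $2$-quasi-$F$-split (\cite{KTY22}), and the second is the usual iteration for Gorenstein rings (cf.\ \cite{TWY24}).

\begin{Le}
\label{D4}
At the origin, the socle of $H^A_1$ is killed by $F$. Moreover, $A$ satisfies $T(v, 2v+1)$ for all $v \geq 0$.
\end{Le}
\begin{proof}
At the origin, $H^A_1$ has the basis $s^{-i}t^{-j}$, $zs^{-i}t^{-j}$ with $i, j \geq 1$, and $\eta = z/(st)$ spans the socle. We have
\begin{equation}
\label{FrobeniusD4}
F(s^{-i}t^{-j}) = s^{-2i}t^{-2j}, \qquad F(zs^{-i}t^{-j}) = s^{2-2i}t^{1-2j} + s^{1-2i}t^{2-2j}.
\end{equation}
In particular, $F\eta = 0$. Since $A$ is Cohen--Macaulay, $V \colon H^A_{n-1} \to H^A_n$ is injective at every maximal ideal.

We claim that for $n \geq 2$ a class $\xi \in H^A_n$ with $F\xi = 0$ restricts to zero in $H^A_{n-1}$. Let first $n = 2$. At a regular point $F$ is injective on $H^A_1$ and there is nothing to show. At the origin it suffices to check that no lift of $\eta$ is killed by $F$, because the kernel of $F$ is a $W_2A$-submodule. The identity $[a+b] = [a] + [b] + V(ab)$ in $W_2$ gives
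\[
F([z][st]^{-1}) = \bigl([s^2t] + [st^2] + V(s^3t^3)\bigr)[st]^{-2} = V(s^{-1}t^{-1}) \quad \text{in } H^A_2.
\]
An arbitrary lift $[z][st]^{-1} + V\theta$ is thus mapped to $V(s^{-1}t^{-1} + F\theta)$. This is non-zero, as no monomial in \eqref{FrobeniusD4} has two odd exponents. For $n > 2$ the case just treated gives $\xi = V\xi'$ with $\xi' \in H^A_{n-1}$. Then $VF\xi' = 0$, so $F\xi' = 0$. By induction $\xi'$ restricts to zero in $H^A_{n-2}$, and the claim follows.

Now let $\xi \in H^A_{2v+1}$ be killed by $2^v$. Since $V$ is injective, the restriction of $\xi$ to $H^A_{v+1}$ is killed by $F^v$. Applying the claim $v$ times gives $\rho(\xi) = 0$.
\end{proof}

\begin{Theo}
\label{NoDescent}
Let $G = \mathbb{Z}/2$ act on $B_m = A[x_1, \ldots, x_{2m}]$ by swapping $x_{2i-1}$ and $x_{2i}$ for all $i$. Put $R = B_3^G$ and $R' = B_4^G$. These are normal domains with trivial canonical divisors, and the following hold.
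\begin{enumerate}[(a)]
\item $R$ is an algebra retract of $R'$.
\item $R'$ is $5$-quasi-$F$-regular. In particular, it is $5$-quasi-$F^e$-split for all $e$.
\item $R$ is not quasi-$F^e$-split for any $e \geq 2$.
\end{enumerate}
\end{Theo}
\begin{proof}
Both rings are as in Situation \ref{PermSituation}. Setting $x_7 = x_8 = 0$ is an equivariant retraction $B_4 \to B_3$, which gives (a).

The generator of $G$ acts on the variables of $B_4$ by an even permutation. By Lemma \ref{D4} and Proposition \ref{EvenTorsion}, $R'$ satisfies $T(2,5)$. The ring $B_4$ is contained in the polynomial ring $B' = k[s^{1/2}, t^{1/2}, x_1, \ldots, x_8]$, and $(B')^2 \subseteq B_4$. So (b) follows from Lemma \ref{TorsionSufficient} with $a = w = 1$.

For (c) it suffices to treat $e = 2$. We work at the origin and fix $n \geq 1$. Let $\tilde\eta \in H^A_n$ be a lift of the socle element $\eta$ and put
\[
\xi = \Tr(\tilde\eta\, [y]^{-1}) \in H^R_n, \qquad y = x_1 \cdots x_6.
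\]
Then $\rho(\xi) \neq 0$ by Lemma \ref{Residue} (c). Since $F\eta = 0$, the class $F \tilde\eta$ lies in the image of $V$. Hence $F^2 \tilde\eta = 2\theta$ for some $\theta \in H^A_n$, and
\[
F^2 \xi = 2 \Tr(\theta [y]^{-4}).
\]
The generator $g$ of $G$ is now an odd permutation. By Lemma \ref{Residue} (a) it sends $\theta[y]^{-4}$ to its negative. As $\Tr \circ\, g = \Tr$ we conclude that $F^2\xi = 0$. Thus $R$ is not $n$-quasi-$F^2$-split for any $n$.
\end{proof}

\begin{Bem}
\label{OddRemark}
\begin{enumerate}[(a)]
\item The bound $e \geq 2$ is optimal. A normal domain $R$ is $n$-quasi-$F$-split if and only if the map $R \to F_\ast(W_nR/p)$, $a \mapsto [a]^p$, splits. This map is functorial in $R$, so the property passes to direct summands.
\item In odd characteristic there is no counterexample like that of Example \ref{SymmetricPowers}. A linear quotient without pseudo-reflections which is a direct summand of an $F$-pure ring is itself $F$-pure, and for odd $p$ it is then quasi-$F$-regular by Theorem \ref{QFRClassification}.
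\end{enumerate}
\end{Bem}

\end{document}
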